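# Graph limits and population size under respondent-driven sampling without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study respondent-driven sampling without replacement from an arbitrary dense network with a spectral gap, when the sample may be a positive fraction of the population. Along any referral tree with a bounded number of coupons, the sample follows a deterministic recursion. This gives the inclusion probabilities and the limit of the sampled graph. We then show that the population size $N$ and the prevalence of a trait can be estimated from the usual survey data, with no model for the network. Below the critical threshold for design effects, and when degrees vary, $N$ can be estimated consistently from $n$ respondents if and only if $n/N^{2/3}\to\infty$. The optimal relative error is $N/n^{3/2}$ when $N^{2/3}\le n\le N^{1-\gamma}$. The estimators remain valid on sparse random networks whose degrees grow faster than $\log N$.

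## 1. Introduction

Respondent-driven sampling (RDS), introduced by Heckathorn [12], reaches a hidden population through its social network. A few seeds recruit some of their contacts, who recruit in turn, and each participant reports his or her degree. Nobody is interviewed twice. The sample may exhaust a considerable part of the population, whose size is usually unknown.

Most of the rigorous theory ignores this depletion. Athreya and Röllin [1, 2] obtained graph limits when the labels of the respondents come from an ergodic process, so that nobody is removed from the population. The estimator of Volz and Heckathorn [19], the critical threshold of Rohe [17] and the least squares theory of Roch and Rohe [16] all concern sampling with replacement. Simulations show that depletion causes substantial bias [9].

The existing corrections rest on network models. Gile [8] assumed a configuration model, under which RDS becomes successive sampling, a scheme analysed by Bickel, Nair and Wang [3]. Fellows [6, 7] added homophily between observed groups. Both corrections need the population size. Handcock, Gile and Mar [11] proposed to infer it from the decline of the reported degrees, again through successive sampling. Other size estimators assume an Erdős–Rényi network [5] or need identifiers for the respondents' contacts [14]. Fluid limits are known for sparse Erdős–Rényi graphs [4] and block models [18]. For general networks, the sample need not determine the inclusion probabilities [10].

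Our purpose is to treat sampling without replacement from a fixed network about which only its minimum degree and spectral gap are assumed. We describe the sample and its limit graph at positive sampling fractions. We then find how many respondents are needed to estimate the population size, and show that depletion bias can be removed without knowing that size. The use of declining degrees is due to [11]. The new ingredient is the rate of this decline on a general network, which turns out to be computable from correlations along the referral tree. To our knowledge, no earlier size estimator based on these data has been proved consistent without a network model.

Some idealisations remain. Degrees are reported correctly, referrals are uniform among unsampled contacts, and the number of recruits does not depend on who the recruiter is.

The proof is a differential equation method in the spirit of [20], with test functions transported backwards along the tree. The estimators use the classical device of polynomial extrapolation to a boundary point, here the start of the survey.

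After recalling some dense graph theory, we state the results in Section 2 and prove them in Section 3. Section 4 treats specific procedures.

### 1.1. Dense graphs and their random walks

A *standard kernel* is a symmetric measurable function $\kappa:[0,1]^2\to[0,1]$. Bounds on kernels are understood almost everywhere. We identify a graph on $N$ vertices with its adjacency kernel, on the vertex set $V$ with uniform probability measure, and also with the corresponding step function on $[0,1]^2$.

Write $G_N\to\kappa$ if, for every finite graph $F$, the density of $F$ in $G_N$ tends to
$$t(F,\kappa)=\int\prod_{ab\in E(F)}\kappa(x_a,x_b)\,dx .$$
The vertices can then be labelled so that the step functions $\kappa_N$ satisfy $\|\kappa_N-\kappa\|_\square\to0$ [15, Theorem 11.59]. The cut norm $\|\cdot\|_\square$ is equivalent to the operator norm from $L^\infty$ to $L^1$.

Put $\kappa g(x)=\int\kappa(x,y)g(y)\,dy$ and $d=\kappa1$, so that a vertex $x$ has degree $Nd(x)$. Let $\psi=d/\int d$ and $\pi(dx)=\psi(x)\,dx$. For a positive function $r$, define the Markov kernel
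$$P_r(x,dy)=\frac{\kappa(x,y)r(y)\,dy}{\kappa r(x)},$$
and write $P$ for the case $r\equiv1$. Kernels act on densities from the right. We write $\langle b,g\rangle=\int bg$, $\langle g,h\rangle_\pi=\int gh\,d\pi$ and $g_\circ=g-\pi(g)$.

For $\delta,\rho\in(0,1)$, let $\mathcal K(\delta,\rho)$ consist of the kernels and graphs for which $d\ge\delta$ and $P$ has norm at most $\rho$ on the mean-zero functions in $L^2(\pi)$.

If $d_N\ge\delta$, cut convergence implies that the operators with kernels $\kappa_N(x,y)/\sqrt{d_N(x)d_N(y)}$ converge in norm on $L^2$. Hence $\mathcal K(\delta,\rho)$ is closed under graph limits. Also, graphs of minimum degree at least $\delta N$ that converge to a connected, nonbipartite kernel eventually lie in $\mathcal K(\delta,\rho)$ for some $\rho<1$.

## 2. Model and main results

A *referral tree* is a map $p:\{1,\dots,n\}\to\{0,\dots,n-1\}$ with $p(i)<i$. Respondent $i$ is recruited by $p(i)$, and $p(i)=0$ marks a seed. We assume that the seeds come first and that $p$ takes no value more than $M$ times. The edges $\{i,p(i)\}$ form a tree rooted at $0$, and $|i|$ denotes the depth of $i$. Random trees that are independent of the referrals are handled by conditioning.

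*The sample.* Let $G$ have $N\ge n$ vertices. The seeds are arbitrary distinct vertices, fixed in advance. Every other $X_i$ is chosen uniformly among the neighbours of $X_{p(i)}$ outside $\{X_1,\dots,X_{i-1}\}$. If there is none, the referral *fails*, and $X_i$ is the first unsampled vertex in some fixed order. Put $S=\{X_1,\dots,X_n\}$.

*The recursion.* Starting from $r_0\equiv1$, define
$$b_i=\begin{cases}\psi,&p(i)=0,\\ b_{p(i)}P_{r_{i-1}},&p(i)\ge1,\end{cases}\qquad r_i=r_{i-1}-\frac{b_i}{N}.\tag{2.1}$$
Here $b_i$ represents the density of respondent $i$, and $r_i(y)$ the probability that $y$ is still unsampled.

Below, $C$ and $c$ are positive constants depending only on the fixed parameters of each statement. For $\theta\in(0,1)$, put
$$\sigma^2=\sum_{i,j=1}^n\theta^{\operatorname{dist}(i,j)} .$$
Balls of radius $k$ in the tree have at most $(M+1)^{k+1}$ points. Splitting the sum at distance $\log n/(2\log(M+1))$ gives
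$$n\le\sigma^2\le Cn^{2-c}.\tag{2.2}$$

**Theorem 2.1.** *Let $G\in\mathcal K(\delta,\rho)$ and suppose that $r_n\ge\eta>0$. There is $\theta\in(\rho,1)$, depending only on $\delta,\rho,\eta$, such that for all $g_i:V\to[-1,1]$ and all $q\ge2\vee\log N$,*
$$\Big\|\sum_{i=1}^n\big(g_i(X_i)-\langle b_i,g_i\rangle\big)\Big\|_{L^q}\le C\sqrt q\,\sigma .\tag{2.3}$$
*In particular,*
$$\sum_{y\in V}\big|\mathbb P[y\in S]-(1-r_n(y))\big|\le C\sigma\sqrt{\log N},$$
*and the probability that some referral fails tends to zero as $N\to\infty$.*

*For any prescribed $\theta\in(\rho,1)$ there is $c>0$ such that, whenever $n\le cN$, the hypothesis holds and this $\theta$ can be used.*

### 2.1. The limit graph

Consider referral trees with $n/N\to\alpha>0$. Let $I$ be uniform on $\{1,\dots,n\}$, set $p(0)=0$, and assume that
$$N^{-1}\big(I,p(I),p^2(I),\dots\big)\Rightarrow T=(T_0,T_1,T_2,\dots).\tag{2.4}$$
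By compactness this always holds along a subsequence. The limit of (2.1) is the equation
$$\bar r_t=1-\alpha\,\mathbb E\Big[\mathbf 1\{T_0\le t\}\lim_{k\to\infty}1P_{\bar r_{T_k}}\cdots P_{\bar r_{T_0}}\Big],\qquad0\le t\le\alpha .\tag{2.5}$$
By a *solution* we mean one that is bounded away from zero.

**Theorem 2.2.** *Let $G_N\in\mathcal K(\delta,\rho)$ with $G_N\to\kappa$, and assume (2.4). Equation (2.5) has at most one solution. It has one if $\alpha<\delta$, and also if $\alpha<1$ and $\inf\kappa>0$. Whenever it has a solution, the graph induced by the sample satisfies*
$$G_N[S]\to\kappa_{\tau^{-1}}\quad\text{almost surely},$$
*where $\tau(x)=\alpha^{-1}\int_0^x(1-\bar r_\alpha)$ and $\kappa_{\tau^{-1}}(x,y)=\kappa(\tau^{-1}(x),\tau^{-1}(y))$.*

The limit has the form found in [1], but the distortion $\tau$ now depends on the sampling fraction and on the tree.

### 2.2. Estimating prevalence and population size

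We now observe only the tree, the degrees $D_i$ of the respondents, and the values $f(X_i)$ of a trait $f:V\to[0,1]$. We assume that, for some real $m\ge1$,
$$|p(i)-i/m|\le K\sqrt{i\log(i+1)},\qquad1\le i\le n.\tag{2.6}$$
A single chain satisfies this with $m=1$. So does a Galton–Watson tree with bounded offspring of mean $m>1$, explored wave by wave: this holds almost surely on survival, by the law of the iterated logarithm.

For $L\ge2$, let $\varphi_0,\varphi_1$ be the polynomials of degree less than $L$ with $\int_0^1\varphi_a(x)x^l\,dx=\mathbf 1\{l=a\}$ for $0\le l<L$. For a sequence $Y$, put
$$[Y]_a=\frac1n\sum_{i=1}^n\varphi_a(i/n)Y_i .$$
Thus $[Y]_0$ estimates the initial level of $Y$, and $[Y]_1$ its initial slope. Let $D^{(k)}_i=D_{p^k(i)}$ if $|i|>k$, and $D_i^{(k)}=0$ otherwise. Put
$$a_0=1,\qquad a_1=m^{-1},\qquad a_k=-(m^2-1)m^{-k}\quad(k\ge2).$$
The estimators are
$$\hat f=\frac{[f(X)/D]_0}{[1/D]_0},\qquad \hat N=-\,n\,\frac{[1/D]_0}{[D]_1}\sum_{k\ge0}a_k\big([DD^{(k)}]_0-[D]_0^2\big).\tag{2.7}$$
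They are set to zero if a denominator vanishes.

**Theorem 2.3.** *Fix $\theta\in(\rho,1)$, with $\theta>1/m$ if $m>1$. There is $c_1>0$ such that the following holds for $G\in\mathcal K(\delta,\rho)$, trees satisfying (2.6), and $n\le c_1N$. Put*
$$\varepsilon=L^6\Big\{\frac\sigma n\Big(1+\frac nN\sqrt{\log N}\Big)+\Big(\frac n{2c_1N}\Big)^L\Big\}.$$
*Then $\|1\wedge|\hat f-\int f|\|_{L^2}\le C\varepsilon$. If also $\operatorname{Var}_\pi(d)\ge v>0$, then*
$$\big\|1\wedge|\hat N/N-1|\big\|_{L^2}\le C\varepsilon N/n .$$

Larger samples are handled by using only their first $\lfloor c_1n\rfloor$ members. By (2.2), the choice $L=\lceil\log n\rceil$ makes both estimators consistent at every positive sampling fraction, for every $m$.

**Theorem 2.4.** *Fix $\delta\le1/20$, $v\le10^{-3}$, $0<\rho<\theta<1$ and $K$. Let $N$ be large and even, and take any tree with $n\le N/\log N$ and $\sigma^2\le Kn$. There are graphs in $\mathcal K(\delta,\rho)$ with $\operatorname{Var}_\pi(d)\ge v$, of sizes $N$ and $N'\le2N$, such that*
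$$N'/N\ge1+c\,(1\wedge N/n^{3/2}),$$
*and such that, for suitable seeds, the two laws of $(D_1,\dots,D_n)$ are within total variation distance $1/2$.*

**Corollary 2.5.** *Make the assumptions of Theorem 2.3, but allow any $n\le N$. Suppose that for each $j\le n$ the first $j$ respondents form a tree with $\sigma^2\le Kj$.*

*(i) If $n\le N^{1-\gamma}$ and $L\ge2\vee\gamma^{-1}$ is fixed, the two errors are $O(n^{-1/2})$ and $O(N/n^{3/2})$.*

*(ii) For all $n\le N$, these rates are attained up to a factor $(\log n)^7$.*

*(iii) For $\delta\le1/20$ and $v\le10^{-3}$, the population size can be estimated with relative error tending to zero in probability, uniformly over the graphs in the class with between $N$ and $2N$ vertices, if and only if $n/N^{2/3}\to\infty$.*

### 2.3. Sparse networks

**Theorem 2.6.** *Form $G'$ by keeping each edge of $G$ independently with probability $\Delta/N$, where $\Delta/\log N\to\infty$. In the setting of Theorem 2.1, the samples from $G$ and $G'$ can be coupled to coincide with probability tending to one.*

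*In the setting of Theorem 2.3, put $\varepsilon'=L^6\sqrt{(\log N)/\Delta}$. The estimators computed from the sample and degrees of $G'$ satisfy*
$$\hat f-\textstyle\int f=O_{\mathbb P}(\varepsilon+\varepsilon'),\qquad\hat N/N-1=O_{\mathbb P}(\varepsilon N/n+\varepsilon'),$$
*whenever the respective bound tends to zero.*

Here probabilities include the choice of $G'$. This covers the inhomogeneous random graphs with edge probabilities $(\Delta/N)\kappa(U_i,U_j)$, for $U_i$ independent and uniform and $\kappa\in\mathcal K(\delta,\rho)$. Block models with unobserved blocks are a special case.

### 2.4. Remarks

*The critical threshold.* The ratio $\sigma^2/n$ is the design effect studied in [17], evaluated at $\theta$. It is bounded for a chain. For an $m$-ary tree it is bounded when $m\theta^2<1$, and a suitable $\theta$ exists exactly when $m\rho^2<1$. We do not claim that our rates are optimal above this threshold, nor that the logarithms in Corollary 2.5(ii) are needed.

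*Necessity of varying degrees.* On a regular graph the sequence $(D_i)$ is constant, so it does not determine $N$.

*Optimality for the prevalence.* The rate $n^{-1/2}$ cannot be improved for $n\le N/2$, since RDS on a complete graph is simple random sampling.

## 3. Proofs

### 3.1. Proof of Theorem 2.1

Write $\operatorname{osc}g=\sup g-\inf g$.

**Lemma 3.1.** *Let $\kappa\in\mathcal K(\delta,\rho)$ and $\eta>0$. There is $\theta\in(\rho,1)$ such that, for every product $Q$ of $k$ kernels $P_r$ with $\eta\le r\le1$, all bounded $g$ and all $\nu$ with $\int\nu=0$,*
$$\operatorname{osc}(Qg)\le C\theta^k\operatorname{osc}g,\qquad\|\nu Q\|_1\le C\theta^k\|\nu\|_1,\qquad\|\nu P^k\|_\infty\le C\theta^k\|\nu\|_\infty .$$
*Any $\theta\in(\rho,1)$ can be used if $\eta$ is close enough to $1$. Moreover, for $\eta\le r,r'\le1$,*
$$\sup_x\|P_r(x,\cdot)-P_{r'}(x,\cdot)\|_1\le C\|r-r'\|_1 .\tag{3.1}$$

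*Proof.* The density $h_x$ of $P(x,\cdot)$ with respect to $\pi$ is at most $\delta^{-2}$. By reversibility, for $k\ge2$,
$$\Big|\frac{P^k(x,dy)}{\pi(dy)}-1\Big|=|\langle h_x-1,P^{k-2}(h_y-1)\rangle_\pi|\le\delta^{-2}\rho^{k-2}.$$
This gives the bound on $\nu P^k$. Since $P_r\ge\eta P$, it also gives
$$Q(x,\cdot)\ge\eta^k(1-\delta^{-2}\rho^{k-2})\pi .$$
For a large fixed $k$ the constant is positive, and Doeblin's argument yields the other two bounds. Given $\theta>\rho$, choose $k$ with $\delta^{-2}\rho^{k-2}\le\theta^k/2$, and then $\eta$ with $1-\eta^k\le\theta^k/2$. The constant is then at least $1-\theta^k$.

Finally, the left side of (3.1) is at most $2\|r-r'\|_1/(\eta\delta)$. ∎

Let $Q_j=P_{r_{j-1}}$ and let $\mathcal F_j$ be generated by $X_1,\dots,X_j$. Define the innovations
$$I_j(H)=H(X_j)-Q_jH(X_{p(j)})$$
for nonseeds, and $I_j(H)=H(X_j)-\langle\psi,H\rangle$ for seeds.

Write $i\succeq j$ if $i$ is $j$ or a descendant of $j$, and put $w_j=\sum_{i\succeq j}\theta^{|i|-|j|}$. Summing over the ancestors of a vertex, and over the common ancestors of a pair, gives
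$$\sum_jw_j\le\frac n{1-\theta},\qquad\sum_jw_j^2\le\frac{\sigma^2}{1-\theta^2}.\tag{3.2}$$
Fix $q\ge2\vee\log N$. Let $e_k$ be the supremum of the left side of (2.3) over all choices of the $g_i$ with $g_i=0$ for $i>k$.

**Lemma 3.2.** *For a nonseed $j$ and a deterministic function $H$,*
$$\big\|\mathbb E[I_j(H)\mid\mathcal F_{j-1}]\big\|_{L^q}\le C\operatorname{osc}(H)\,e_{j-1}/N.\tag{3.3}$$
*Let the $H_j$ be deterministic with $\operatorname{osc}H_j\le w_j$, and let $\zeta_j\in[-1,1]$ be $\mathcal F_{j-1}$-measurable. Then, for $2\le q'\le q$,*
$$\Big\|\sum_{j\le k}\zeta_jI_j(H_j)\Big\|_{L^{q'}}\le C\sqrt{q'}\,\sigma+\frac CN\sum_{j\le k}w_je_{j-1}.\tag{3.4}$$

*Proof.* Let $r=r_{j-1}$ and let $R$ be the indicator of the vertices not sampled before step $j$. For every $g$,
$$N\langle r-R,g\rangle=\sum_{i<j}\big(g(X_i)-\langle b_i,g\rangle\big).\tag{3.5}$$
For $x\in V$, put $H_x=H-Q_jH(x)$. Then $|H_x|\le\operatorname{osc}H$ and $\kappa(rH_x)(x)=0$.

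Suppose that $X_{p(j)}=x$. If $\kappa R(x)\ge\eta\delta/2$, the conditional mean equals $\kappa((R-r)H_x)(x)/\kappa R(x)$. Otherwise $|\kappa(R-r)(x)|\ge\eta\delta/2$, and the conditional mean is at most $\operatorname{osc}H$ in modulus. In both cases it is bounded by
$$\frac2{\eta\delta}\max_x\Big(|\kappa((R-r)H_x)(x)|+\operatorname{osc}(H)\,|\kappa(R-r)(x)|\Big).$$
For fixed $x$, both terms are of the form (3.5) with a deterministic test function. Taking the maximum costs a factor $N^{1/q}\le e$ in $L^q$. This proves (3.3).

For (3.4), the seeds contribute at most $C\sigma$, by (3.2). Split the remaining terms into conditional means and martingale differences. Apply (3.3) to the former, and the Azuma–Hoeffding inequality with (3.2) to the latter. ∎

*Proof of Theorem 2.1.* Define functions backwards along the tree by
$$H_j=g_j+\sum_{i:\,p(i)=j}Q_iH_i .$$
Telescoping gives
$$\sum_i\big(g_i(X_i)-\langle b_i,g_i\rangle\big)=\sum_jI_j(H_j),\tag{3.6}$$
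and Lemma 3.1 gives
$$\operatorname{osc}H_j\le C\sum_{i\succeq j}\theta^{|i|-|j|}\|g_i\|_\infty .\tag{3.7}$$
Hence $e_k\le C\sqrt q\,\sigma+CN^{-1}\sum_{j\le k}w_je_{j-1}$. Since $\sum_jw_j\le CN$, Gronwall's inequality proves (2.3). For the inclusion probabilities, take every $g_i$ to be the sign of $\mathbb P[y\in S]-(1-r_n(y))$.

Now let $q$ be a small power of $N$. By (2.2) and Markov's inequality, for some $c>0$ and all large $N$,
$$\mathbb P\Big[\Big|\sum_i\big(g_i(X_i)-\langle b_i,g_i\rangle\big)\Big|>N^{1-c}\Big]\le e^{-N^c}.\tag{3.8}$$
Apply this to all neighbourhoods at all times. With probability tending to one, every vertex keeps at least $\eta\delta N/2$ unsampled neighbours, so no referral fails.

Finally, let $n\le\delta N/4$. Inductively, $\kappa r_i\ge\delta-i/N\ge\delta/2$ and $b_i\le2/\delta$. Thus $r_n\ge1-2n/(\delta N)$, and the last assertion follows from Lemma 3.1. ∎

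We record one further consequence. Taking $q=2\vee\log N$ and $q'=2$ in (3.4) now gives
$$\Big\|\sum_j\zeta_jI_j(H_j)\Big\|_{L^2}\le Cn\varepsilon_0,\qquad\varepsilon_0=\frac\sigma n\Big(1+\frac nN\sqrt{\log N}\Big).\tag{3.9}$$

### 3.2. Proof of Theorem 2.2

*Existence and uniqueness.* Fix $\eta\in(0,1)$. For a continuous path $t\mapsto r_t\le1$ in $L^1$, let $\Phi(r)$ be the right side of (2.5), with $r\vee\eta$ used in every kernel. The limit in $k$ exists by Lemma 3.1. Replace the kernels one at a time, use (3.1), and contract each error by the later kernels. Since $T$ is nonincreasing and $T_0$ is uniform on $[0,\alpha]$, this gives
$$\|\Phi(r)_t-\Phi(r')_t\|_1\le C\int_0^t\sup_{s\le u}\|r_s-r'_s\|_1\,du .$$
Picard iteration yields a unique fixed point. A solution of (2.5) is this fixed point for all small $\eta$, which proves uniqueness.

The fixed point has $\int(1-r_t)=t$. Therefore $\kappa(r_t\vee\eta)\ge a$, where
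$$a=\max\{\delta-\alpha,\ (1-\alpha)\inf\kappa\}.$$
If $a>0$, then $\partial_tr_t\ge-(r_t\vee\eta)/a$. For $\eta<e^{-\alpha/a}$ the truncation is never active, so we have a solution.

*Convergence of the recursion.* Let $\bar r\ge\eta_0$ be a solution, extended as a constant beyond $\alpha$. Fix $\eta<\min\{\eta_0,e^{-\alpha/(\eta_0\delta)}\}$. Label the graphs so that $\|\kappa_N-\kappa\|_\square\to0$, and run (2.1) on $G_N$ with $Q_i=P_{r_{i-1}\vee\eta}$. Put
$$r^N_t=r_{\lfloor tN\rfloor\wedge n},\qquad E_N(t)=\sup_{u\le t}\|r^N_u-\bar r_u\|_1 .$$
Then
$$r^N_t=1-\frac nN\,\mathbb E[\mathbf 1\{I\le tN\}b_I].$$

Fix $k$. Only boundedly many respondents have depth at most $k+1$. For all others, $b_I$ is within $C\theta^k$ in $L^1$ of $1Q_{p^k(I)}\cdots Q_I$. We make three replacements in this product.

First, replace $\kappa_N$ by $\kappa$. All the densities involved are bounded by $1/(\eta\delta)$, and $\nu P_r=r\,\kappa(\nu/\kappa r)$. The cost is therefore at most $C(k+1)\|\kappa_N-\kappa\|_\square$.

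Second, replace $r_{j-1}\vee\eta$ by $\bar r_{j/N}$ in each factor $Q_j$. By Lemma 3.1 this costs $CE_N(I/N)+O(1/N)$, with $C$ independent of $k$.

Third, replace the times $p^l(I)/N$ by $T_l$. The product is now a bounded continuous $L^1$-valued function of the times, so (2.4) shows that the change in the expectation is $o(1)$. This is uniform in $t$, since both expectations are Lipschitz in $t$ up to $O(1/N)$.

Altogether,
$$E_N(t)\le C\theta^k+o(1)+C\int_0^tE_N(u)\,du .$$
Apply Gronwall's inequality, let $N\to\infty$, and then let $k\to\infty$. We obtain $\sup_tE_N(t)\to0$.

It remains to remove the truncation. For a nonseed $i$,
$$b_i\le(r_{i-1}\vee\eta)\int\frac{b_{p(i)}}{\kappa_N(r_{i-1}\vee\eta)} .$$
The denominator is at least $\eta\delta$. Uniformly in $i$, it is within $o(1)$ in $L^1$ of $\kappa\bar r_{i/N}\ge\eta_0\delta$. The numerator is bounded, so the integral is at most $1/(\eta_0\delta)+o(1)$. By induction, $r_n\ge e^{-\alpha/(\eta_0\delta)}-o(1)>\eta$. Thus the truncated recursion is (2.1) itself, and Theorem 2.1 applies.

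*Subgraph densities.* Let $F$ have $k$ vertices. Up to $O(1/n)$, its density in $G_N[S]$ is
$$\Big(\frac Nn\Big)^k\int\prod_{ab\in E(F)}\kappa_N(x_a,x_b)\prod_a\mathbf 1_S(x_a)\,dx .$$
Replace the factors $\mathbf 1_S$ by $1-r_n$, one at a time. Each replacement involves at most $N^{k-1}$ test functions, namely products of columns of $\kappa_N$. By (3.8) and Borel–Cantelli, the total change tends to zero almost surely.

Next replace $1-r_n$ by $1-\bar r_\alpha$, using $L^1$ convergence. Finally replace $\kappa_N$ by $\kappa$ one edge at a time, at a cost of at most $\|\kappa_N-\kappa\|_\square$ per edge in the integral. The limit is $t(F,\kappa_{\tau^{-1}})$. ∎

### 3.3. Proof of Theorem 2.3

On the $\pi$-mean-zero functions, define
$$A=(I-P^2)(I-P/m)^{-1}=\sum_{k\ge0}a_kP^k .$$
Since $(1-\lambda^2)/(1-\lambda/m)\ge1-|\lambda|$, we have $A\ge(1-\rho)I$. The next lemma shows that $A$ governs the initial depletion.

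**Lemma 3.3.** *There are $c_0>0$ and uniformly bounded holomorphic maps $\bar b,\bar r$ from $\{|z|<c_0\}$ to $L^\infty$ such that*
$$\bar b_z=\bar b_{z/m}P_{\bar r_z},\qquad\bar r_z=1-\int_0^z\bar b_u\,du,\qquad\bar b_0=\psi .$$
*For real $z$, $\bar b_z$ is a probability density. Moreover,*
$$\frac d{dz}\langle\bar b_z,g\rangle\Big|_{z=0}=-\langle A\psi_\circ,g\rangle_\pi .\tag{3.10}$$
*If (2.6) holds and $n/N$ is small enough, then*
$$\max_{i\le n}\big(\|b_i-\bar b_{i/N}\|_1+\|r_{i-1}-\bar r_{i/N}\|_1\big)\le C\frac{\sqrt{n\log(n+1)}}N .\tag{3.11}$$

*Proof.* Consider holomorphic maps $\bar b$, real on the real axis, with $\int\bar b_z=1$ and $\|\bar b_z-\psi\|_\infty\le\delta/2$. Define $\bar r$ from $\bar b$ as in the statement. Then $\|\bar r_z-1\|_\infty\le C|z|$, so $|\kappa\bar r_z|\ge\delta/2$ for small $c_0$. The density of $P_{\bar r_z}$ is thus holomorphic in $z$ and Lipschitz in $\bar r_z$ for the supremum norm. Its rows integrate to one.

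Send $\bar b$ to the map
$$z\mapsto\psi+\sum_{j\ge0}\bar b_{z/m^{j+1}}\big(P_{\bar r_{z/m^j}}-P\big)P^j .\tag{3.12}$$
Each term has integral zero. By Lemma 3.1, the $j$th term has supremum norm and Lipschitz constant at most $Cc_0\theta^j$. For small $c_0$ we therefore have a contraction. Its fixed point satisfies
$$\bar b_z-\bar b_{z/m}P=\bar b_{z/m}(P_{\bar r_z}-P),$$
as required. It is positive for real $z$ because $\psi\ge\delta$.

Since $\bar r_z=1-z\psi+O(z^2)$,
$$P_{\bar r_z}g=Pg-z\big(P(\psi g)-P\psi\cdot Pg\big)+O(z^2).$$
The $\pi$-mean of the bracket is $\langle(I-P^2)\psi,g\rangle_\pi$. Differentiating (3.12) at zero now gives (3.10).

For (3.11), let $E=\max_i\|b_i-\bar b_{i/N}\|_1$ and $\xi=\sqrt{n\log(n+1)}/N$. Summation gives
$$\|r_{i-1}-\bar r_{i/N}\|_1\le(nE+C)/N .$$
By (2.6), (3.1) and the Lipschitz continuity of $\bar b$, every nonseed satisfies
$$b_i-\bar b_{i/N}=(b_{p(i)}-\bar b_{p(i)/N})Q_i+\nu_i,$$
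where $\int\nu_i=0$ and $\|\nu_i\|_1\le C(\xi+nE/N)$. The error at a seed is $O(1/N)$. Iterating along the ancestors and using Lemma 3.1, we get $E\le C(\xi+nE/N)$. For small $n/N$ this gives $E\le C\xi$. ∎

Choose $c_1\le c_0/2$ so small that (3.11) and the last assertion of Theorem 2.1 hold for $n\le c_1N$. For $|g|,|h|\le1$ and a polynomial $\varphi$, define
$$S_k=\frac1n\sum_{|i|>k}\varphi(i/n)\,h(X_{p^k(i)})\,g(X_i),$$
$$B_k(z)=\big\langle\bar b_{z/m^k},\ h\cdot P_{\bar r_{z/m^{k-1}}}\cdots P_{\bar r_z}g\big\rangle .$$
When $m=1$ we need only $k\le1$, since $a_k=0$ for $k\ge2$.

The rows of $P_{\bar r_z}$ have total variation at most $1+C|z|$. Hence the $B_k$ that we need are holomorphic and uniformly bounded on $|z|<c_0$. Note that $B_k(0)=\langle h,P^kg\rangle_\pi$.

**Lemma 3.4.** *With $\|\varphi\|=\|\varphi\|_\infty+\|\varphi'\|_\infty$ on $[0,1]$,*
$$\Big\|S_k-\int_0^1\varphi(x)B_k(nx/N)\,dx\Big\|_{L^2}\le C(k+1)^2\theta^{-k}\|\varphi\|\varepsilon_0 .$$

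*Proof.* We may assume $\|\varphi\|=1$. Put $g_{i,0}=g$ and $g_{i,l+1}=Q_{p^l(i)}g_{i,l}$. For $|i|>k$,
$$g(X_i)=g_{i,k}(X_{p^k(i)})+\sum_{l<k}I_{p^l(i)}(g_{i,l}).$$
Let $Z_{j,l}$ be the number of descendants of $j$ at distance $l$. Then $Z_{j,l}\le\theta^{-l}w_j$.

Fix $l<k$ and group the corresponding terms of $nS_k$ by $j=p^l(i)$. They form a sum $\sum_j\zeta_jI_j(H_j)$, where $\zeta_j=h(X_{p^{k-l}(j)})$ and $\operatorname{osc}H_j\le2Z_{j,l}$. By (3.9), its $L^2$ norm is at most $C\theta^{-l}n\varepsilon_0$.

The remaining terms form a sum $\sum_jf_j(X_j)$, with deterministic $f_j$ and $|f_j|\le Z_{j,k}$. By (3.7), its backward functions have oscillation at most $C\theta^{-k}w_j$. So (3.6) and (3.9) allow us to replace it by $\sum_j\langle b_j,f_j\rangle$, with error at most $C\theta^{-k}n\varepsilon_0$. We have replaced $S_k$ by
$$\frac1n\sum_{|i|>k}\varphi(i/n)\langle b_{p^k(i)},hg_{i,k}\rangle .$$

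By (2.6), $|p^l(i)-i/m^l|\le lK\sqrt{n\log(n+1)}$. By (3.1) and (3.11), the inner product above therefore differs from $B_k(i/N)$ by at most $C(k+1)^2\xi$. Here $\xi\le C\varepsilon_0$, because $\sigma\ge\sqrt n$.

The number of omitted indices $|i|\le k$ is at most $\theta^{-k}\sum_{p(j)=0}w_j\le C\theta^{-k}\sigma$. Finally, replacing the Riemann sum by the integral costs $O(1/n)$. ∎

*Proof of Theorem 2.3.* Let $\ell_j$ be the Legendre polynomials on $[0,1]$. They satisfy $|\ell_j|\le1$ and $|\ell_j'|\le j(j+1)$. Since
$$\varphi_a=\sum_{j<L}(2j+1)\ell_j^{(a)}(0)\,\ell_j,$$
we have $\|\varphi_a\|\le2L^6$. Cauchy's estimates and the definition of $\varphi_a$ give
$$\int_0^1\varphi_a(x)B_k(nx/N)\,dx=\Big(\frac nN\Big)^aB_k^{(a)}(0)+O\Big(L^6\Big(\frac n{2c_1N}\Big)^L\Big).$$

The estimators are unchanged when all degrees are multiplied by a constant, so we may use $d(X_i)$ in place of $D_i$. By the choice of $\theta$, the series $\sum_k|a_k|(k+1)^2\theta^{-k}$ converges. Lemma 3.4 therefore shows that
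$$[f/d]_0,\qquad[1/d]_0,\qquad[d]_0,\qquad\sum_ka_k[dd^{(k)}]_0$$
are within $C\varepsilon$ in $L^2$ of
$$\frac{\int f}{\int d},\qquad\frac1{\int d},\qquad\pi(d),\qquad\sum_ka_k\langle d,P^kd\rangle_\pi,$$
respectively. Put
$$\Gamma=\sum_ka_k\big(\langle d,P^kd\rangle_\pi-\pi(d)^2\big)=\langle d_\circ,Ad_\circ\rangle_\pi\ge(1-\rho)v .$$
By (3.10), $(N/n)[d]_1$ is within $C\varepsilon N/n$ of $-\Gamma/\int d$.

Both $\hat f$ and $\hat N/N$ are rational functions of these five statistics. At the five limiting values they equal $\int f$ and $1$, and their denominators are bounded away from zero. They are thus uniformly Lipschitz in a neighbourhood of fixed radius. Outside that neighbourhood, the truncation at $1$ gives the same bound. Since $\hat f$ involves only the first two statistics, the theorem follows. ∎

### 3.4. Proofs of Theorem 2.4 and Corollary 2.5

*Proof of Theorem 2.4.* Put $\ell=\lfloor N/40\rfloor$. For an even $N^*\in[N,2N]$, take the vertex set $\{1,2\}\times\mathbb Z_{N^*/2}$. Call the first coordinate the type. Join $(a,x)$ to $(b,y)$ when $x-y\in B_{ab}$. Here $B_{11}$, $B_{12}=B_{21}$ and $B_{22}$ are symmetric sets not containing $0$, of sizes $8\ell$, $4\ell$ and $2\ell$.

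Choose the positive halves of these sets uniformly at random. Hoeffding's inequality for sampling without replacement [13] shows that some choice makes all their nontrivial Fourier coefficients $O(\sqrt{N\log N})$.

The degrees are $12\ell$ and $6\ell$, whatever the value of $N^*$. Every vertex has two thirds of its neighbours in type 1. So $P$ has eigenvalues $1$ and $0$ on functions of the type, and all its other eigenvalues are $o(1)$. For large $N$ we have $d\ge1/20$ and
$$\operatorname{Var}_\pi(d)=\tfrac29(6\ell/N^*)^2\ge10^{-3}.$$
Take all seeds of type 1. The observed degrees are then a function of the types, and it is the same function for every $N^*$.

In (2.1), $r_i$ is constant on each type, with values $r_i^{(1)}$ and $r_i^{(2)}$. From every vertex, $Q_i$ moves to type 1 with the same probability $q_i$. With $q_j=2/3$ for seeds,
$$q_i=\frac{2r^{(1)}_{i-1}}{2r^{(1)}_{i-1}+r^{(2)}_{i-1}},\qquad r_i^{(1)}=1-\frac2{N^*}\sum_{j\le i}q_j,\qquad r_i^{(2)}=1-\frac2{N^*}\sum_{j\le i}(1-q_j).$$
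Let $\mathbb Q_{N^*}$ be the law under which the seeds have type 1 and the other types are independent, with these probabilities.

Apply (3.3) and (2.3) to the indicator of type 1. The true conditional probability of type 1 differs from $q_i$ by at most $C\sigma\sqrt{\log N}/N$ in $L^2$. The $q_i$ are bounded away from $0$ and $1$. By the chain rule and convexity, the relative entropy of the true law of the types with respect to $\mathbb Q_{N^*}$ is at most
$$Cn\sigma^2(\log N)/N^2\le C/\log N .$$

Now compare $N^*=N$ with $N^*=N'$. The recursion gives
$$\max_i|q_i-q_i'|\le C\frac nN\max_i|q_i-q'_i|+C\frac{n(N'-N)}{N^2}.$$
The first term on the right can be absorbed. The relative entropy between $\mathbb Q_N$ and $\mathbb Q_{N'}$ is therefore at most $Cn^3(N'-N)^2/N^4$.

Let $N'-N$ be the least even integer exceeding $cN(1\wedge N/n^{3/2})$. For small $c$ and large $N$, Pinsker's inequality and the triangle inequality bound the total variation distance by $1/2$. ∎

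*Proof of Corollary 2.5.* Part (i) follows by substitution in Theorem 2.3. For (ii), use the first $\lfloor c_1n\rfloor$ respondents and $L=\lceil\log n\rceil$. Then $2^{-L}\le n^{-1/2}$ and $(n/N)\sqrt{\log N}\le C\sqrt{\log n}$.

For sufficiency in (iii), use the first $n\wedge\lfloor D_1^{4/5}\rfloor$ respondents and apply (i) with $L=5$. This works because $D_1$ is deterministic and of order $N$. For necessity, suppose that $n=O(N^{2/3})$ along a subsequence, and take $f\equiv0$. Theorem 2.4 gives two sizes whose ratio stays away from $1$, and which no test distinguishes with error tending to zero. ∎

### 3.5. Proof of Theorem 2.6

Put $\omega=\Delta/N$. Give the edges of $G$ independent uniform labels in $[0,1]$, and let $G'$ consist of those with label at most $\omega$. At each referral, let the recruiter use the edge of smallest label among those leading to unsampled vertices. Call these edges the candidates.

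An edge can be a candidate only for the endpoint that was sampled first, and the candidate set of each respondent decreases with time. Given the past selections and their labels, the current candidates therefore have independent labels, uniform above the recruiter's last selected label. So this rule generates RDS on $G$. By the same argument, applied conditionally on $G'$, it generates RDS on $G'$.

By (3.8), with probability tending to one there are always at least $\eta\delta N/2$ candidates. Each respondent recruits at most $M$ times. With probability tending to one, the largest selected label thus satisfies
$$u^*\le C(\log N)/N<\omega .$$
On this event the two samples coincide.

Let $D_i'$ be the degree of $X_i$ in $G'$. Chernoff's inequality, applied to all vertices, gives
$$\max_i|D'_i/(\omega D_i)-1|=O_{\mathbb P}\big(\sqrt{(\log N)/\Delta}\big).$$
After rescaling the degrees, the first four statistics in the proof of Theorem 2.3 therefore change by $O_{\mathbb P}(\varepsilon')$.

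The slope needs a finer bound. Split
$$\Sigma=\sum_i\varphi_1(i/n)(D_i'-\omega D_i)$$
into the contributions of three kinds of edges at $X_i$.

First take the edges from $X_i$ to vertices not sampled before it. Reveal the labels at $X_1,X_2,\dots$ in turn. The vertex $X_i$ is determined by the labels revealed earlier, and these edges have not yet been examined. Their contributions form a martingale of $L^2$ norm at most $CL^6\sqrt{n\Delta}$.

Second, take the edge from $X_i$ to its recruiter. All these edges lie in $G'$ on the event above. They contribute $(1-\omega)\sum_{p(i)\ge1}\varphi_1(i/n)$, which is $O(L^6)$ because $\int\varphi_1=0$.

Third, take the remaining edges from $X_i$ to earlier respondents. There are at most $n^2$ of these in total. Condition on the sample and on the selected labels. Their labels are then independent, each uniform on an interval $(u,1)$ with $u\le u^*$. So each is retained with probability between $\omega-u^*$ and $\omega$. Together they contribute $O_{\mathbb P}(L^6(n^2u^*+n\sqrt\omega))$.

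The change in the normalised slope $(N/n)[d]_1$ is therefore
$$\frac{N\Sigma}{n^2\Delta}=O_{\mathbb P}\Big(L^6\Big(\frac N{n^{3/2}\sqrt\Delta}+\frac{\log N}\Delta\Big)\Big)=O_{\mathbb P}(\varepsilon N/n+\varepsilon').$$
The final step of the proof of Theorem 2.3 now applies. ∎

## 4. Applications

We specialise the results to a single chain and to sampling in waves. We then compare them with the usual approximations.

### 4.1. One-referral sampling

For $p(i)=i-1$, all the $T_k$ equal $T_0$. The limit inside (2.5) is then the invariant density of $P_{\bar r_t}$, which is proportional to $\bar r_t\,\kappa\bar r_t$. After a change of time, (2.5) becomes
$$\partial_sR_s=-R_s\,\kappa R_s,\qquad R_0\equiv1,$$
with $\bar r_t=R_s$ at $t=1-\int R_s$.

Since $R_s\ge e^{-s}$, Theorem 2.2 applies for every $\alpha<1-\int R_\infty$. Moreover $\int R_\infty\,\kappa R_\infty=0$. So the theorem follows the chain until the unsampled graph has negligible edge density. As $\alpha\downarrow0$, the sampling measure tends to $\pi$, which recovers the distortion in [1, Section 4.1].

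### 4.2. Sampling in waves

Under (2.6), $T_k=T_0/m^k$, and (2.5) becomes
$$\partial_t\bar r_t=-\bar b_t,\qquad\bar b_t=\bar b_{t/m}P_{\bar r_t}.$$
By (3.10), the inclusion probabilities at a small sampling fraction $\alpha$ are
$$1-\bar r_\alpha=\alpha\psi\Big(1-\frac\alpha2A\psi_\circ\Big)+O(\alpha^3).$$
Successive sampling gives $1-e^{-s\psi}$ instead, with $s$ chosen to make the total mass $\alpha$. This has the same expansion with $A$ replaced by the identity.

By Theorem 2.1 and (3.11), a weighted sample mean concentrates around the corresponding ratio of integrals against $1-\bar r_\alpha$. The Volz–Heckathorn weights $1/\psi$ and the successive sampling weights $1/(1-e^{-s\psi})$ thus have asymptotic biases
$$-\frac\alpha2\operatorname{Cov}(f,A\psi_\circ)+O(\alpha^2)\qquad\text{and}\qquad-\frac\alpha2\operatorname{Cov}\big(f,(A-I)\psi_\circ\big)+O(\alpha^2),$$
respectively. The covariances are taken under the uniform measure.

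Even with the true $N$, successive sampling therefore removes the first-order bias for every trait if and only if $A\psi_\circ=\psi_\circ$. This means that $\psi_\circ$ lies in the eigenspaces of $P$ with eigenvalues $0$ and $1/m$.

### 4.3. A two-group kernel

Take two groups of equal size, with internal densities $\kappa_1\ne\kappa_2$ and density $\kappa_0>0$ between them. Then $\psi_\circ$ is an eigenfunction of $P$, with eigenvalue
$$\lambda=\frac{\kappa_1}{\kappa_1+\kappa_0}+\frac{\kappa_2}{\kappa_2+\kappa_0}-1 .$$
The degrees initially decline at
$$A(\lambda)=\frac{1-\lambda^2}{1-\lambda/m}$$
times the rate predicted by successive sampling. Reading their decline through that model amounts to dropping the terms $k\ge1$ from (2.7). The resulting estimate is asymptotic to $N/A(\lambda)$.

Consider two of the kernels in [1, Section 4.3], with equal groups and $m=1$. For $\kappa_1=1/5$ and $\kappa_0=\kappa_2=1/200$, we have $\lambda=39/82$, and the population is underestimated by about a third. For $\kappa_1=\kappa_0=1/5$ and $\kappa_2=1/200$, we have $\lambda=-39/82$, and it is overestimated by a factor of about $1.9$. The estimator (2.7) is consistent in both cases, without knowledge of the groups.
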